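\documentclass[10pt]{article}
\usepackage{fullpage,booktabs,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\X}{\mathcal X}
\newcommand{\Lip}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}

\title{Optimal Automated Market Makers:\\ Regularity and Strong Duality without Ironing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A market maker who quotes prices for bundles of goods is in effect choosing a convex utility function for the trader. Curry, Fan and Parkes showed that maximizing profit over these functions is dual to a transport problem whose marginals may first be altered along a stochastic order, a multi-dimensional form of ironing. We study when the order can be removed. We give a regularity condition on a single good and prove that, for any number of independent regular goods, the problem without the convexity constraint has a unique solution and that this solution is convex. The optimal mechanism is therefore unique and is certified by an ordinary transport plan. The goods need not be identical. The condition covers all log-concave Beta distributions, with any initial belief and any strength of linear adverse selection. It cannot be weakened: it is necessary when the initial belief is an interior mode and updating is linear, and for every belief and update rule when the market maker may be required to match a reference menu. We also obtain general properties of optimal menus, confirm one conjecture from the work of Curry, Fan and Parkes, and disprove another.
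\end{abstract}

\section{Introduction}

A market maker in one good earns its profit from a spread. To find the best spread, one ignores the requirement that traders with higher values buy more, optimizes type by type, and checks the requirement afterwards. Myerson's regularity condition guarantees that the check succeeds. When it does not, the solution has to be \emph{ironed}~\cite{Myerson,MMR}.

With several goods, the requirement is that the trader's utility be convex. Curry, Fan and Parkes~\cite{CFP} price this constraint in a strong duality theorem: optimal profit equals a transport cost, minimized over transport plans and also over all modifications of the two marginals allowed by a stochastic order. The order is the hard part of the dual, since it is defined by testing against every feasible mechanism. Yet the certificates they construct hardly use it. They spread one point mass over the no-trade region, and the rest is ordinary transport.

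Is this an accident of their examples? For the closely related problem of a multiple-good monopolist, Giannakopoulos and Koutsoupias~\cite{GK} remarked that convexity seems to be redundant in most cases. As far as we know, this has been established with more than two goods only in special cases that were solved explicitly. Even for identical uniform goods, a proof for every number of goods is very recent~\cite{BC}. We ask for a condition, checked one good at a time, that makes convexity redundant in every dimension.

\paragraph{Our methodological contributions}
We prove that the relaxed optimum is convex without knowing what it is. The objective is a sum of terms, one for each good, and we associate with each term an operator that solves a one-dimensional problem along every line parallel to that good's axis. The main step shows that this operator preserves convexity \emph{jointly} in the position on the line and in the choice of line. The optimum is a limit of fixed points of averages of these operators, so it is convex.

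\paragraph{Our theoretical contributions}
Theorem~\ref{thm:main} strengthens the duality theorem of~\cite{CFP} for independent regular goods. The stochastic order disappears, both optima are attained, and the optimal mechanism is unique. Every valuation distribution considered in~\cite{CFP} is covered. Theorem~\ref{thm:converse} is a converse, which shows that regularity is the exact condition in the two senses described in the abstract.

Several consequences hold for any number of goods. Almost every trader who trades exchanges a full unit of some good, and every price improves for the trader as adverse selection weakens. For a monopolist with any number of independent log-concave Beta values, convexity is redundant. Finally, we prove that two Beta$(2,2)$ goods require an infinite menu, as the experiments of~\cite{CFP} suggested, and we correct the menu conjectured there for an off-center belief.

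\subsection{Related Work}

\subsubsection{The multiple-good monopolist problem}

Rochet and Chon\'e~\cite{RC} showed that the convexity constraint can bind in multi-dimensional screening and described its multiplier by sweeping. Daskalakis, Deckelbaum and Tzamos first dropped the constraint, obtaining a transport bound~\cite{DDT13}, and later proved strong duality with a stochastic order~\cite{DDT17}; see also~\cite{KF}. Our result gives conditions under which the first, simpler approach is exact.

For identical uniform goods, the optimal auction was found for two and three goods by Manelli and Vincent~\cite{MV}, for up to six by Giannakopoulos and Koutsoupias~\cite{GK}, and for every number by Basford and Condorelli~\cite{BC}, who also prove uniqueness and discuss contemporaneous computer-assisted proofs. These results give explicit prices, which ours do not. They concern one distribution and a seller who does not buy.

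The closest antecedent of our condition is in~\cite{GK2}, which treats a seller of two goods. The functions that we call $h$ and $R^+$ appear there in an equation for the boundary of the no-sale region. The solution of that equation is assumed to be concave, and a sign condition on the transformed density is imposed. We need no sign condition.

\subsubsection{Automated market makers}

Milionis, Moallemi and Roughgarden~\cite{MMR} introduced the belief-update model and solved it for one good. Curry, Fan and Parkes~\cite{CFP} extended it to several goods, proved strong duality, solved the case of two uniform goods with a centered belief, and used machine learning to make conjectures in other cases. Their duality theorem allows correlated values, which we do not treat.

\subsubsection{Convexity in variational problems}

There is a long tradition of proving that solutions of elliptic problems are convex by comparison arguments~\cite{Korevaar,ALL}. Convexity preservation by a proximal operator is used for total variation in~\cite{ACC}, and by a fixed-point iteration for entropic transport in~\cite{FGP}. The proof in~\cite{BC} also relies on constructing a convex function, a density on each purchase region. Splitting an objective and combining the proximal maps of its terms is classical~\cite{Passty}. We borrow these general strategies. The new ingredients are the one-dimensional convexity lemma (Lemma~\ref{lem:barrier}) and its converse.

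\section{Our model}

We use the model of~\cite{CFP} with independent values and a belief update that acts good by good.

\subsection{Mechanism Design Objectives}

There are $d\ge1$ goods. The trader's type $x\in\X=\prod_i[0,b_i]$ has density $f(x)=\prod_if_i(x_i)$. The market maker initially values the goods at $c\in\X$, and revises its value for good $i$ to $\pi_i(c_i,x_i)$ on meeting type $x$. The \emph{margin} on good $i$ is $v_i(t)=t-\pi_i(c_i,t)$. We call the pair $(f_i,v_i)$ a \emph{good}, and assume throughout that:
\begin{itemize}
\item $f_i$ is continuous on $[0,b_i]$, and is positive and $C^2$ on $(0,b_i)$;
\item $v_i$ is $C^2$ on $[0,b_i]$, with $v_i(c_i)=0$ and $(t-c_i)v_i(t)\ge0$.
\end{itemize}
The second assumption says that the revised belief does not overshoot the trader's value. We do not require the revised belief to lie in $\X$. A \emph{linear} update has $v_i(t)=\lambda_i(t-c_i)$ with $\lambda_i>0$. The value $\lambda_i=1$ is noise trading, and smaller values mean stronger adverse selection.

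A trader who receives $a\in[-1,1]^d$ and pays $p$ has utility $a\cdot x-p$. If the mechanism gives type $x$ utility $u(x)$, then the allocation is $\nabla u(x)$ almost everywhere, and expected profit is
\[
\Pi(u)=\sum_{i=1}^d\Psi_i(u)-\int_\X uf\,dx,\qquad \Psi_i(u)=\int_\X v_i(x_i)\,\partial_iu(x)\,f(x)\,dx .
\]

\subsection{Class of mechanisms}

Let $\Lip$ be the set of functions on $\X$ that are $1$-Lipschitz in the $\ell_1$ norm. Strategyproofness is equivalent to convexity of $u$~\cite{Rochet}, and the feasible mechanisms of~\cite{CFP} are
\[
\U=\{u\in\Lip: u\text{ convex},\ u\ge0,\ u(c)=0\}.
\]
The price of a bundle $a$ is the convex conjugate $u^*(a)$.

We also allow the market maker to be obliged to match a reference menu. A \emph{reference utility} is any convex $r\in\Lip$, and we put $\Lip_r=\{u\in\Lip:u\ge r\}$. The \emph{relaxed problem} is to maximize $\Pi$ over $\Lip_r$, with no convexity constraint. The original model is $r=0$.

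We will use three properties of $\Psi_i$ on $\Lip$. It is bounded. It is modular: $\Psi_i(u\vee w)+\Psi_i(u\wedge w)=\Psi_i(u)+\Psi_i(w)$. And for each $\epsilon>0$ there is a constant $C$ with
\begin{equation}\label{eq:cont}
|\Psi_i(u)-\Psi_i(w)|\le\epsilon+C\int|u-w|f\,dx\qquad(u,w\in\Lip).
\end{equation}
To see \eqref{eq:cont}, approximate $f_iv_i$ in $L^1$ by a smooth function with compact support in $(0,b_i)$ and integrate by parts. In particular, the relaxed problem has a maximizer, by the Arzel\`a--Ascoli theorem.

\subsection{Regular goods}

When discussing one good we omit its index. Let $F$ be its distribution function, let $G=1-F$, and define on $(0,b)$
\[
h=\frac{(fv)'}{f},\qquad R^+=\frac{fv}{G},\qquad R^-=-\frac{fv}{F}.
\]

\begin{definition}\label{def:regular}
A good is \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] $h$ is concave.
\item[(R2)] Whenever $(R^+)'(s)>0$, the function $R^+$ is convex on $[s,b)$. Whenever $(R^-)'(s)<0$, the function $R^-$ is convex on $(0,s]$.
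\end{itemize}
\end{definition}

Multiplying $v$ by a positive constant preserves regularity. Reflecting the interval and changing the sign of $v$ exchanges $R^+$ and $R^-$, so it will suffice to argue on one side. With $N=fv+hG$ and $\kappa=G^2/f$, differentiation gives
\begin{equation}\label{eq:N}
(R^+)'=N/\kappa,\qquad N'=h'G .
\end{equation}
Under (R1), the derivative $hf$ of the bounded function $fv$ is bounded above. It is therefore integrable, and
\begin{equation}\label{eq:Nint}
N(s)=f(b)v(b)+\int_s^b\bigl(h(s)-h(t)\bigr)f(t)\,dt .
\end{equation}

\section{Establishing Duality without Ironing}

\subsection{Linearizing the objective}

Suppose that every good satisfies (R1), and put $H(x)=1+\sum_ih_i(x_i)$. Integration by parts, as in~\cite[Lemma 3.1]{CFP}, gives $\Pi(u)=\int u\,d\mu_0$ for $u\in\Lip$. The signed measure $\mu_0$ has density $-Hf$ in the interior of $\X$ and surface density $|v_i|f$ on the two faces perpendicular to axis $i$. Its total mass is $\Pi(1)=-1$. Write its Jordan decomposition as $\mu_0=\sigma-\mu^-$, and put $\mu^+=\sigma+\delta_c$.

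In this notation, the duality theorem of~\cite[Theorem 3.2]{CFP} reads
\begin{equation}\label{eq:old}
\sup_{u\in\U}\Pi(u)=\inf_{\gamma_1\succeq\mu^+,\ \gamma_2\preceq\mu^-}\int\|x-y\|_1\,d\gamma(x,y).
\end{equation}
Here $\gamma$ is a nonnegative measure on $\X\times\X$ with marginals $\gamma_1,\gamma_2$, and $\nu\succeq\nu'$ means that $\int u\,d\nu\ge\int u\,d\nu'$ for all $u\in\U$.

\subsection{Statement of duality}

\begin{theorem}[Strong duality without ironing]\label{thm:main}
Suppose that all $d$ goods are regular.
\begin{itemize}
\item[(i)] For every reference utility $r$, the profit $\Pi$ has exactly one maximizer on $\Lip_r$, and it is convex. For $r=0$ it belongs to $\U$, and so it is the unique optimal mechanism.
\item[(ii)] We have
\begin{equation}\label{eq:new}
\max_{u\in\U}\Pi(u)=\max_{u\in\Lip_0}\Pi(u)=\min_{\gamma_1=\sigma,\ \gamma_2\le\mu^-}\int\|x-y\|_1\,d\gamma(x,y).
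\end{equation}
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:proof}. The next result, proved in Appendix~\ref{app:converse}, shows that the hypothesis is the right one.

\begin{theorem}[Necessity of regularity]\label{thm:converse}
Let $(f,v)$ be any good.
\begin{itemize}
\item[(i)] The good is regular if and only if the relaxed problem has a convex maximizer for every $\lambda>0$, every market consisting of $(f,\lambda v)$ and regular goods, and every reference utility. It suffices to test markets with two additional uniform goods.
\item[(ii)] Suppose that $v$ vanishes only at $c$, and that $\max_\U\Pi=\max_{\Lip_0}\Pi$ in every two-good market consisting of $(f,\lambda v)$, $\lambda>0$, and a regular good. Then $h$ is concave, $R^+$ is convex on $[c,b)$, and $R^-$ is convex on $(0,c]$. If also $v$ is linear, $0<c<b$ and $f'(c)=0$, then the good is regular.
\end{itemize}
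\end{theorem}

\subsection{Interpretation of the dual constraints}

The inequality $\gamma_2\le\mu^-$ in \eqref{eq:new} is the ordinary comparison of measures. A feasible plan moves all of $\sigma$ and leaves a probability measure $\nu=\mu^--\gamma_2$ uncovered. Since $\nu\succeq\delta_c$, adding the identity plan on $\nu$ gives a feasible plan for \eqref{eq:old} with the same cost. Thus the infimum in \eqref{eq:old} is attained by a plan whose only use of the order is to spread the atom at $c$.

To interpret regularity, consider a line parallel to axis $i$ on which the trader buys good $i$ above a threshold $s$ and otherwise does not trade. The mass of $\mu_0$ on the part of the line above $s$ vanishes when
\begin{equation}\label{eq:threshold}
R_i^+(s)=1+\sum_{j\ne i}h_j(x_j).
\end{equation}
The utility $x_i-s(x_{-i})$ is convex when $s$ is concave, which holds if the left side is increasing and convex and the right side is concave. Theorem~\ref{thm:main} shows that conditions of this kind also control the regions where many goods are traded together.

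\subsection{Proving duality}\label{sec:proof}

\subsubsection{One good at a time}

Fix a good and a step size $\eta>0$. For a $1$-Lipschitz function $\phi$ on $[0,b]$, let $T\phi$ be the unique maximizer of
\[
\eta\int_0^bvu'f\,dt-\frac12\int_0^b(u-\phi)^2f\,dt
\]
over $1$-Lipschitz $u$. The operator $T$ commutes with adding constants. It also preserves order. Indeed, let $\phi\le\tilde\phi$, $u=T\phi$ and $\tilde u=T\tilde\phi$. Replacing $(u,\tilde u)$ by $(u\wedge\tilde u,u\vee\tilde u)$ changes the sum of the two objectives by $\int(u-\tilde u)_+(\tilde\phi-\phi)f\ge0$, so $u=u\wedge\tilde u$ by uniqueness. Consequently $T$ is nonexpansive in the supremum norm.

For $u=T\phi$, define
\[
\psi=\phi-\eta h,\qquad Z(s)=\eta f(s)v(s)-\int_s^b(u-\phi)f\,dt .
\]
Varying $u$ by a constant gives $\int(u-\phi)f=0$. Varying $u'$ then gives
\begin{equation}\label{eq:kkt}
u'=\operatorname{sign}Z\ \text{ on }\{Z\ne0\},\qquad Z(0)\le0\le Z(b),\qquad Z'=(u-\psi)f\ \text{ on }(0,b).
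\end{equation}

\begin{lemma}\label{lem:shape}
Assume (R1), and let $\phi$ be convex. There are $0\le s^-\le s^+\le b$ such that $Z<0$ on $(0,s^-)$, $Z=0$ on $[s^-,s^+]$, and $Z>0$ on $(s^+,b)$. In the interiors of these three intervals, respectively, $u'=-1$, $u=\psi$, and $u'=1$.
\end{lemma}

\begin{proof}
Let $(s,s')$ be a component of $\{Z>0\}\cap(0,b)$, and suppose that $s'<b$. Then $Z(s)=Z(s')=0$. The function $g(t)=u(s)+t-s-\psi(t)$ is concave. It equals $u-\psi$ on $(s,s']$ and is at least $u-\psi$ on $[s',b)$. Since $Z$ rises from zero and returns to zero, there are $t_1<t_2$ in $(s,s')$ with $g(t_1)>0>g(t_2)$. By concavity $g<0$ on $[t_2,b)$, so $Z(b)<Z(s')=0$. This contradicts \eqref{eq:kkt}.

Hence the positive set is an interval $(s^+,b)$, possibly empty. By reflection, the negative set is an interval $(0,s^-)$. The remaining claims follow from \eqref{eq:kkt} and continuity of $Z$.
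\end{proof}

To control the two linear pieces, define for $0<s<b$
\begin{align*}
A^+(s)&=\frac1{G(s)}\int_s^b\bigl(\phi(t)-(t-s)\bigr)f(t)\,dt+\eta R^+(s),\\
A^-(s)&=\frac1{F(s)}\int_0^s\bigl(\phi(t)-(s-t)\bigr)f(t)\,dt+\eta R^-(s),
\end{align*}
and put $P^\pm=\max(\psi,A^\pm)$. The definition of $Z$ can be rewritten as
\begin{equation}\label{eq:AZ}
A^+(s)=\frac{Z(s)}{G(s)}+\frac1{G(s)}\int_s^b\bigl(u(t)-(t-s)\bigr)f(t)\,dt .
\end{equation}

Now let $\phi$ depend on a parameter $y$ in a convex set, and apply these constructions for each $y$. Call $\phi(t,y)$ \emph{admissible} if it is Lipschitz, jointly convex, and $1$-Lipschitz in $t$.

\begin{lemma}\label{lem:barrier}
If the good is regular and $\phi$ is admissible, then $P^+(s,y)$ and $P^-(s,y)$ are jointly convex.
\end{lemma}

The proof is a Hessian calculation, given in Appendix~\ref{app:barrier}. It is the only step that uses (R2).

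\begin{lemma}\label{lem:preserve}
If the good is regular and $\phi$ is admissible, then $T\phi$ is admissible.
\end{lemma}

\begin{proof}
The Lipschitz bounds follow from nonexpansiveness. For each $y$, extend the convex functions $\psi$ and $P^\pm$ to $s=0,b$ by their limits, which may be $+\infty$. Joint convexity persists, as one sees by contracting the points under comparison towards $b/2$.

We first record three facts for a fixed $y$, with $u=T\phi(\cdot,y)$.
\begin{itemize}
\item[(a)] $u\ge\psi$ on $[s^-,s^+]$, with equality if $s^-<s^+$.
\item[(b)] $u(s^+)\ge P^+(s^+)$.
\item[(c)] If $s^+<b$, then $u\le P^+$ on $[s^+,b]$.
\end{itemize}
For (a), only the case $s^-=s^+$ needs comment. Then $Z$ vanishes at this point and is positive to its right or negative to its left. So $u>\psi$ at points arbitrarily close to it.

For (b), the average in \eqref{eq:AZ} is at most $u(s)$, and $Z\le0$ on $[0,s^+]$. Thus $A^+(s^+)\le u(s^+)$, with a limit taken if $s^+$ is an endpoint. Combine this with (a). For (c), on $(s^+,b)$ that average equals $u(s)$, and $Z>0$. The reflected versions of (b) and (c) hold for $P^-$.

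Take $(t_0,y_0)$ and $(t_1,y_1)$ with midpoint $(t,y)$. Let $u_j=T\phi(\cdot,y_j)$, with breakpoints $s_j^\pm$, and let $u=T\phi(\cdot,y)$, with breakpoints $s^\pm$. We must show that
\begin{equation}\label{eq:mid}
u(t)\le\tfrac12\bigl(u_0(t_0)+u_1(t_1)\bigr).
\end{equation}
Moving $t_j$ to the nearest point of $[s_j^-,s_j^+]$ lowers the right side by half the distance moved, and lowers the left side by at most that much. So we may assume $t_j\in[s_j^-,s_j^+]$.

The point $t$ lies in one of $[0,s^-]$, $[s^-,s^+]$, $[s^+,b]$ that has positive length. In the middle case, (a) gives
\[
u(t)=\psi(t,y)\le\tfrac12\sum_j\psi(t_j,y_j)\le\tfrac12\sum_ju_j(t_j).
\]
In the last case put $s=(s_0^++s_1^+)/2\ge t$. By (c), Lemma~\ref{lem:barrier}, (b) and the Lipschitz bound,
\[
u(t)=u(s)-(s-t)\le P^+(s,y)-(s-t)\le\tfrac12\sum_j\bigl(u_j(s_j^+)-(s_j^+-t_j)\bigr)\le\tfrac12\sum_ju_j(t_j).
\]
The first case is the reflection of the last. This proves \eqref{eq:mid}, and continuity gives convexity.
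\end{proof}

\subsubsection{Combining the goods}

For $m>0$ let $\Psi_0(u)=-m\int uf$ and $\Pi_m=\sum_{i=0}^d\Psi_i$, so that $\Pi_1=\Pi$. Convexity in the extra parameter $m$ will give uniqueness. The following comparison does not require regularity.

\begin{lemma}\label{lem:compare}
If $m<m'$, and $w,w'$ maximize $\Pi_m,\Pi_{m'}$ on $\Lip_r$, then $w'\le w$. Every maximizer of $\Pi_m$ on $\Lip_0$ is at most $\|x-c\|_1$.
\end{lemma}

\begin{proof}
Modularity gives
\[
\Pi_m(w\vee w')+\Pi_{m'}(w\wedge w')=\Pi_m(w)+\Pi_{m'}(w')+(m'-m)\int(w'-w)_+f,
\]
so the last integral vanishes. Next, $\bar u=\|x-c\|_1$ maximizes $\Psi_i$ on $\Lip$ for each $i\ge1$. If $w\le\bar u$ fails, then $\Pi_m(w\vee\bar u)<\Pi_m(\bar u)$. By modularity $\Pi_m(w\wedge\bar u)>\Pi_m(w)$, so $w$ is not a maximizer.
\end{proof}

\begin{proposition}\label{prop:joint}
If all goods are regular, then $\Pi_m$ has a unique maximizer $u_m$ on $\Lip_r$ for each $m>0$. The function $u_m(x)$ is jointly convex in $(x,m)$ and nonincreasing in $m$.
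\end{proposition}

\begin{proof}
For $i\ge1$, let $T_i$ apply the operator of good $i$ on every line parallel to axis $i$. Let $T_0u=\max(u-\eta m,r)$. Each $T_i$ is nonexpansive in the supremum norm and maps $\Lip$ into itself; for $i\ge1$ this uses nonexpansiveness between parallel lines. Hence
\[
u\longmapsto\frac1{d+1+\eta^2}\sum_{i=0}^dT_iu
\]
is a contraction of $\Lip$. Call its fixed point $u_{\eta,m}$. Starting the iteration at zero, every iterate is Lipschitz and jointly convex in $(x,m)$, by Lemma~\ref{lem:preserve}. So $u_{\eta,m}(x)$ is jointly convex.

Fix $m$, write $u=u_{\eta,m}$, and use the inner product of $L^2(f)$. The optimality condition defining $T_iu$ gives, for $w\in\Lip_r$ and $0\le i\le d$,
\[
\eta\Psi_i(w)\le\eta\Psi_i(T_iu)+\langle T_iu-u,\ w-T_iu\rangle .
\]
Sum these inequalities, and use $\sum_i(T_iu-u)=\eta^2u$ and $\langle u,w-u\rangle\le\|w\|^2/4$. We get
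\begin{equation}\label{eq:prox}
\Pi_m(w)+\frac1\eta\sum_{i=0}^d\|T_iu-u\|^2\le\sum_{i=0}^d\Psi_i(T_iu)+\frac\eta4\|w\|^2 .
\end{equation}
The right side is bounded above as $\eta\to0$, because $T_0u\ge r$ and the other $\Psi_i$ are bounded. Taking $w=r$ shows that $\|T_iu-u\|\to0$ and that $\int(T_0u)f$ stays bounded.

All these functions lie in $\Lip$, so along a subsequence $u$ and all the $T_iu$ converge uniformly to a common limit in $\Lip_r$. By \eqref{eq:cont} and \eqref{eq:prox}, the limit maximizes $\Pi_m$.

Choose one subsequence that works for all rational $m>0$. The limits $u_m(x)$ are jointly convex over rational $m$, and so extend to a continuous, jointly convex function on $\X\times(0,\infty)$. By Lemma~\ref{lem:compare}, any maximizer of $\Pi_m$ lies between $u_{m''}$ and $u_{m'}$ for all rational $m'<m<m''$. It therefore equals $u_m$. Monotonicity follows from the same lemma.
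\end{proof}

\subsubsection{Weak and strong duality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:joint}, with Lemma~\ref{lem:compare} giving $u(c)=0$ when $r=0$. It implies the first equality in \eqref{eq:new}.

The second equality is a standard partial transport duality, whose proof we include. For $u\in\Lip_0$ and feasible $\gamma$,
\begin{equation}\label{eq:slack}
\int\|x-y\|_1\,d\gamma-\Pi(u)=\int\bigl(\|x-y\|_1-u(x)+u(y)\bigr)d\gamma+\int u\,d(\mu^--\gamma_2)\ge0 .
\end{equation}
Let $\mathcal N$ be the weakly compact convex set of measures $0\le\nu\le\mu^-$ of mass $\sigma(\X)$. By the Kantorovich--Rubinstein theorem~\cite{Villani}, the least cost of moving $\sigma$ to $\nu$ is the maximum of $\int u\,d(\sigma-\nu)$ over the compact convex set $\{u\in\Lip:u(c)=0\}$. This pairing is continuous and affine in each variable, so the minimax theorem~\cite{Sion} shows that the right side of \eqref{eq:new} equals $\max_u\min_{\nu\in\mathcal N}\int u\,d(\sigma-\nu)$.

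For fixed $u$, a minimizing $\nu$ agrees with $\mu^-$ where $u>\theta$ and vanishes where $u<\theta$, for some level $\theta$. Therefore
\[
\min_{\nu\in\mathcal N}\int u\,d(\sigma-\nu)=\int(u-\theta)\,d\sigma-\int(u-\theta)_+\,d\mu^-\le\Pi\bigl((u-\theta)_+\bigr).
\]
Together with \eqref{eq:slack}, this proves (ii).
\end{proof}

\section{Checking regularity: 1D examples}\label{sec:examples}

Two criteria make (R2) easy to verify.

\begin{lemma}\label{lem:criteria}
Assume (R1). Each of the following implies (R2).
\begin{itemize}
\item[(i)] $\E[t\mid t>s]$ is convex in $s$, and $\E[t\mid t<s]$ is concave in $s$.
\item[(ii)] $v$ is linear, $0<c<b$, $f'(c)=0$, $R^+$ is convex on $[c,b)$, and $R^-$ is convex on $(0,c]$.
\end{itemize}
\end{lemma}

\begin{proof}
By reflection we need only consider $R^+$.

(i) Let $\Gamma(s)=\int_s^bG$. Concavity of $h$ and \eqref{eq:Nint} give $N\ge-h'\Gamma$, so $(N/\Gamma)'=G(h'\Gamma+N)/\Gamma^2\ge0$. The derivative of $\E[t\mid t>s]=s+\Gamma/G$ is $\Gamma/\kappa$, which is thus positive and nondecreasing. Hence $(R^+)'=(N/\Gamma)(\Gamma/\kappa)$ is nondecreasing from any point at which it is positive.

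(ii) Here $h=\lambda(1+(t-c)f'/f)$ and $h'(c)=0$, so $h$ is maximal at $c$. It follows that $h'\ge0$ and $f'\ge0$ on $(0,c]$. On this interval $N$ is nondecreasing and $\kappa$ is decreasing. So if $(R^+)'(s)>0$ with $s<c$, then $(R^+)'$ is nondecreasing on $[s,c]$, and hence on $[s,b)$.
\end{proof}

\begin{proposition}\label{prop:examples}
With any linear update, the following goods are regular:
\begin{itemize}
\item[(i)] Beta$(\alpha,\beta)$ values with $\alpha,\beta\ge1$, scaled to $[0,b]$, with any belief $c\in[0,b]$;
\item[(ii)] truncated normal values, with $c\in(0,b)$ equal to the mean of the untruncated normal;
\item[(iii)] truncated exponential values with $c=0$.
\end{itemize}
\end{proposition}

\begin{proof}
We may take $\lambda=1$.

(i) For $b=1$,
\[
h(t)=\alpha+\beta-1-\frac{(\alpha-1)c}{t}-\frac{(\beta-1)(1-c)}{1-t},
\]
which is concave. Appendix~\ref{app:beta} verifies Lemma~\ref{lem:criteria}(i).

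(ii) The function $h$ is a concave quadratic. If $Q$ is the tail function of the untruncated normal, then
\[
R^+(t)=(t-c)\cdot\frac{-Q'(t)}{Q(t)}\cdot\frac1{1-Q(b)/Q(t)} .
\]
The normal hazard rate $-Q'/Q$ is increasing and convex~\cite{Sampford}, and so $1/Q$ is increasing and convex as well. All three factors are therefore nonnegative, increasing and convex on $[c,b)$, and their product is convex. Reflect, and apply Lemma~\ref{lem:criteria}(ii).

(iii) For rate $\theta>0$, we have $h=1-\theta t$, and $R^+=\theta t/(1-e^{-\theta(b-t)})$ is convex. The function $R^-(s)=-\E[h(t)\mid t<s]$ is increasing, so its condition is vacuous.
\end{proof}

Case (i) includes uniform values. In contrast, $f\propto(1+t)^{-2}$ with $v(t)=t$ has $h=1-2t/(1+t)$, which is strictly convex. By Theorem~\ref{thm:converse}, a positive multiple of this margin produces a two-good market in which ironing is needed.

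\section{Optimal mechanisms in multi-parameter settings}

From now on $r=0$.

\subsection{Economic properties for any number of goods}

\begin{corollary}\label{cor:properties}
Suppose that all goods are regular, and let $u$ be the optimal mechanism.
\begin{itemize}
\item[(i)] Almost every type with $u(x)>0$ has $\|\nabla u(x)\|_\infty=1$.
\item[(ii)] If all margins are multiplied by a common $\lambda>0$, then each type's utility is nondecreasing in $\lambda$ and convex in $1/\lambda$. Every price $u^*(a)$ is nonincreasing in $\lambda$.
\item[(iii)] If $c=0$, $v_i(t)=t$ and every $h_i$ is nonincreasing, then $\nabla u\in[0,1]^d$ almost everywhere. Thus $u$ is the unique optimal auction for a monopolist, and it remains optimal when convexity is dropped from the monopolist's problem.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The concave function $H$ has $\int Hf\ge1$, so its zero set is null. Take an optimal $\gamma$. Both terms on the right of \eqref{eq:slack} vanish, and $\sigma$ and $\mu^-$ are mutually singular. So almost every point of $\{u>0\}$ is an endpoint of a pair $x\ne y$ with $u(x)-u(y)=\|x-y\|_1$. The function $u$ is affine between such a pair, which forces $\|\nabla u\|_\infty=1$ at an endpoint where $u$ is differentiable.

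(ii) The scaled objective is $\lambda\Pi_{1/\lambda}$. Apply Proposition~\ref{prop:joint}.

(iii) It suffices to show that each $T_i$ preserves the convex, coordinatewise nondecreasing functions. This is clear for $T_0$, and follows from order preservation in directions other than $i$. In direction $i$, the function $\psi$ is nondecreasing and $Z(0)=0$. If $s^->0$, then $u-\psi$ is strictly decreasing on $(0,s^-)$. Together with $Z(0)=Z(s^-)=0$, this gives $Z>0$ there, a contradiction. So $s^-=0$, and Lemma~\ref{lem:shape} shows that $T\phi$ is nondecreasing.
\end{proof}

Part (iii) applies to any mixture of the Beta and exponential goods of Proposition~\ref{prop:examples}.

\subsection{Two conjectures from differentiable economics}

Theorem~\ref{thm:main} is useful in two ways. An optimal mechanism must withstand non-convex perturbations, and a certified solution of the relaxed problem is automatically strategyproof. We apply each observation to an example from~\cite[Section 5.3]{CFP}.

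\paragraph{Beta distribution}
The learned mechanism for this example appeared to offer a continuum of trades.

\begin{proposition}
For two Beta$(2,2)$ goods with $c=(\frac12,\frac12)$ and noise trading, no finite menu is optimal.
\end{proposition}

\begin{proof}
Here $h(t)=3-\frac1{2t(1-t)}$ and $R^+(t)=-3+\frac3{(1-t)(1+2t)}$, and $\mu_0$ has no mass on the boundary. Suppose that the optimal menu is finite, and keep only the items chosen with positive probability. By Corollary~\ref{cor:properties}(i), every nonzero trade has a coordinate equal to $\pm1$.

Suppose that some item has allocation $(1,\theta)$ with $|\theta|<1$. Its region has the form $\{x_2\in J,\ x_1\ge s(x_2)\}$, with $J$ an interval and $s$ piecewise affine. Add $\epsilon\chi(x_2)$ to this item's utility, where $\chi$ is smooth and supported inside $J$, and take the maximum with the other items and zero. For small $|\epsilon|$ the result is in $\Lip_0$. By Theorem~\ref{thm:main}, the derivative of profit at $\epsilon=0$ vanishes.

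Since $\chi$ is arbitrary, \eqref{eq:threshold} holds: $R^+(s(x_2))=1+h(x_2)$. On an interval where $s$ is affine, this is an identity of rational functions. But $s$ cannot be constant, because $h$ is not, and otherwise the two sides tend to $-3$ and $4$ at infinity. So no such item exists.

By symmetry only the four full bundles are traded, and by uniqueness $u=\frac12(S-\tau)_+$ for some $\tau\ge0$, where $S=|2x_1-1|+|2x_2-1|$. The number $\tau$ maximizes $\tau\Pr(S>\tau)$. This function is log-concave, because convolution and taking tails preserve log-concavity. On $[0,1]$, the density of $S$ is $\frac94(z-\frac23z^3+\frac1{30}z^5)\le\frac94z$. Thus the derivative of the function is at least $1-\frac{27}8\tau^2$, its value at $\frac12$ is at least $\frac{23}{64}$, and its value at $1$ is $\frac{19}{80}$. It follows that $0.54<\tau<1$.

Put $s=(1+\tau)/2$, so that $s>0.77$ and $R^+(s)>2$. Offer $(1,0)$ at price $s-\epsilon$. Utility rises by $(\epsilon-|x_2-\frac12|)_+$ on $\{x_1\ge s\}$, and by $O(\epsilon)$ on a further set of area $O(\epsilon^2)$. Since $h(\frac12)=1$, profit rises by
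\[
\epsilon^2f_2(\tfrac12)\,G(s)\bigl(R^+(s)-2\bigr)+o(\epsilon^2)>0,
\]
a contradiction.
\end{proof}

\paragraph{An off-center belief}
For the next example, \cite[Table 3]{CFP} conjectures a menu that never sells one good alone. That menu is not optimal.

\begin{proposition}
For two goods uniform on $[0,1]$, with $c=(\frac13,\frac13)$ and noise trading, the unique optimal mechanism offers the following trades, each chosen with positive probability.
\begin{center}
\begin{tabular}{l|ccccc}
\toprule
Allocation & $(1,0),(0,1)$ & $(-1,0),(0,-1)$ & $(1,1)$ & $(-1,-1)$ & $(1,-1),(-1,1)$\\
Price & $\frac79$ & $-\frac19$ & $\frac{14-2\sqrt2}9$ & $-\frac{2+\sqrt2}9$ & $\frac49$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
We adapt the pentagon-and-rectangle plan that \cite{CFP} uses for a centered belief. The measure $\mu_0/3$ has interior density $-1$, and line density $k=\frac29$ on the edges $x_i=1$ and $k=\frac19$ on the edges $x_i=0$.

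At each corner, let $y_1,y_2$ be the distances to the two edges, let $k_1,k_2$ be their densities, and put $e=\sqrt{2k_1k_2}$. Set $u=k_1+k_2+e-y_1-y_2$ on the pentagon where this is nonnegative and $y_i\le k_i+e$ for $i=1,2$. The two pentagons on an edge occupy lengths $\frac13$ and $\frac{2(1+\sqrt2)}9$, or $\frac49$ and $\frac{1+\sqrt2}9$, so they leave a gap. On the rectangle of depth $k$ along each gap, let $u$ be $k$ minus the distance to the edge. Set $u=0$ elsewhere. These eight cells have disjoint interiors, and $u$ is continuous, so $u\in\Lip_0$.

In each rectangle, spread the edge mass perpendicularly inward. In each pentagon, do the same with the edge $y_2=0$, and with the part $y_2\ge k_2$ of the edge $y_1=0$. The remaining edge mass is $k_1k_2=e^2/2$, exactly the area of the remaining triangle $\{y_1\ge k_1,\ y_2\ge k_2\}$, and we send it there.

Every move satisfies $u(x)-u(y)=\|x-y\|_1$, and $u=0$ on the uncovered set. By \eqref{eq:slack}, $u$ solves the relaxed problem. By Theorem~\ref{thm:main}, it is convex and is the unique optimal mechanism. Its nonzero affine pieces are the listed trades.
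\end{proof}

\section{Future Generalizations and Extensions}

\paragraph{Beliefs away from the mode}
With $r=0$, Theorem~\ref{thm:converse}(ii) does not show that the part of (R2) concerning $R^+$ below $c$, or $R^-$ above $c$, is necessary. This part is automatic for a linear update at an interior mode, and it is necessary once reference menus are allowed. We do not know whether it can be weakened in the remaining cases.

\paragraph{Correlated values}
Independence ensures that the same operator acts on all parallel lines. A result for correlated values would need a version of Lemma~\ref{lem:barrier} in which the density also depends on the parameter.

\paragraph{Explicit prices}
Theorem~\ref{thm:main} shows that a transport certificate exists, but gives no formula for it. It would be interesting to extend the explicit solution of~\cite{BC} to non-identical uniform goods.

\section{Conclusion}

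For independent goods, the convexity constraint in optimal market making is governed by one-dimensional conditions. When each good is regular, the constraint can be dropped in any dimension, the optimal mechanism is unique, and its profit is an ordinary partial transport cost. When a good is not regular, there is a three-good market, with a rescaled margin and a reference menu, in which the constraint binds.

\appendix

\section{Proof of the convexity lemma}\label{app:barrier}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
By reflection it suffices to treat $P^+$. Write $R=R^+$. By restricting to a segment, we may take $y\in[0,1]$.

We may also assume that $\phi$ is smooth. Indeed, if $L$ is a Lipschitz constant in $y$, then
\[
\min_{t',y'}\bigl(\phi(t',y')+|t-t'|+L|y-y'|\bigr)
\]
is an admissible extension to the plane. Its mollifications are admissible and converge uniformly, and so do the corresponding functions $P^+$.

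The function $\psi$ is jointly convex. We will show that $A^+$ has a positive semidefinite Hessian wherever $A^+>\psi$. This suffices: along any line, the continuous function $P^+$ then satisfies the midpoint inequality locally at every point, using $\psi$ as a lower bound at points where $P^+=\psi$.

Put $W=A^+-s$, $\omega=1-\phi_t\ge0$ and $\Omega(s,y)=\int_s^b\omega G\,dt$. Integration by parts gives $A^+=\phi-\Omega/G+\eta R$. Differentiating the definition of $A^+$ and using \eqref{eq:N}, we find
\begin{equation}\label{eq:Ws}
W_s=\frac fG\,(A^+-\psi)=\frac{\eta N-\Omega}{\kappa}.
\end{equation}
Fix a point where $A^+>\psi$. There $\eta N>\Omega\ge0$, so $R'(s)>0$. By (R2), $R'$ is positive and nondecreasing on $[s,b)$. Write $W_s=R'(\eta-\Omega/N)$, differentiate, and discard the nonnegative term containing $R''$. This gives
\begin{equation}\label{eq:Wss}
W_{ss}\ge-R'\Bigl(\frac\Omega N\Bigr)_s=\frac G{\kappa N}\,(\omega N+h'\Omega),
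\end{equation}
with everything evaluated at $s$.

Since $h'$ is nonincreasing and $N'=h'G$, for $s<b'<b$ we have
\[
h'(s)\int_s^{b'}\omega G\,dt\ge\int_s^{b'}\omega N'\,dt=\omega(b')N(b')-\omega(s)N(s)+\int_s^{b'}\phi_{tt}N\,dt .
\]
The first term on the right is nonnegative. Also $N(t)=\kappa(t)R'(t)\ge\kappa(t)N(s)/\kappa(s)$ for $t\ge s$. Letting $b'\to b$ and substituting in \eqref{eq:Wss}, we obtain
\[
W_{ss}\ge\frac{G(s)}{\kappa(s)^2}\int_s^b\phi_{tt}\,\kappa\,dt .
\]
The other second derivatives, from \eqref{eq:Ws} and the definition of $A^+$, are
\[
W_{sy}=\frac1{\kappa(s)}\int_s^b\phi_{ty}\,G\,dt,\qquad W_{yy}=\frac1{G(s)}\int_s^b\phi_{yy}\,f\,dt .
\]
Now $\phi_{ty}^2\le\phi_{tt}\phi_{yy}$ and $G^2=\kappa f$. The Cauchy--Schwarz inequality gives $W_{sy}^2\le W_{ss}W_{yy}$, and both diagonal entries are nonnegative.
\end{proof}

\section{Necessity of regularity}\label{app:converse}

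The ``only if'' direction of Theorem~\ref{thm:converse}(i) is Theorem~\ref{thm:main}. We prove the other claims here. Write $\Psi(w)=\int_0^bvw'f\,dt$, and write $T_\eta$ for the operator of the good $(f,v)$ with step size $\eta$.

\subsection{Realizing the operator in a market}

\begin{lemma}\label{lem:realize}
Under the hypothesis on convex maximizers in Theorem~\ref{thm:converse}(i), $T_\eta\phi$ is jointly convex for every $\eta>0$ and every convex $\phi(t,y)$ on $[0,b]^2$ that is $1$-Lipschitz in the $\ell_1$ norm. Under the hypothesis of Theorem~\ref{thm:converse}(ii), $T_\eta0$ is convex.
\end{lemma}

\begin{proof}
For large $M$, take three goods with values $t,z,y$. The first is $(f,2\eta v/M)$. The second is uniform on $[0,2M]$ with margin $z$. The third is uniform on $[0,b]$ with margin zero. The last two are regular. Let the reference utility be $\phi(t,y)$, and let $\E$ denote expectation over $(t,y)$. When $\phi=0$ the third good is omitted, so that this is a market of the kind in part (ii).

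For feasible $u$, put $B=u(t,2M,y)-M$ and $u_B=\max(\phi,B+z-M)$. Then $u\ge u_B$ and $B-\phi\ge-M$. Integrating by parts in $z$ gives
\[
\frac1{2M}\int_0^{2M}(zu_z-u)\,dz=B+M-\frac1M\int_0^{2M}u\,dz .
\]
Evaluating the integral of $u_B$, we obtain
\begin{equation}\label{eq:large}
M\Pi(u)=C_M+\frac\eta M\int_0^{2M}\E\,\Psi\bigl(u(\cdot,z,y)\bigr)\,dz-\E\,\Lambda_M(B-\phi)-\E\int_0^{2M}(u-u_B)\,dz .
\end{equation}
Here $C_M$ does not depend on $u$, and $\Lambda_M(a)$ equals $a^2/2$ for $|a|\le M$ and $M|a|-M^2/2$ otherwise.

For any fixed $1$-Lipschitz $B(t,y)$, the function $u_B$ is feasible for large $M$. It equals $\phi$ for $z<M-O(1)$, and $B+z-M$ for $z>M+O(1)$. Hence
\begin{equation}\label{eq:limit}
M\Pi(u_B)-C_M\longrightarrow\eta\,\E\Psi(\phi)+\eta\,\E\Psi(B)-\tfrac12\E(B-\phi)^2 .
\end{equation}

Now let $u^M$ be a convex maximizer, with associated convex function $B^M$. Since $\Psi$ is bounded, comparison with $u_\phi$ shows that the last two terms of \eqref{eq:large} are bounded for $u^M$. So $B^M$ is uniformly bounded, and a subsequence converges uniformly to a convex function $B^\infty$. Moreover, the $L^1$ distance between $u^M$ and $u_{B^M}$, averaged over $z$, is $O(1/M)$.

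By \eqref{eq:cont}, the upper limit of $M\Pi(u^M)-C_M$ is at most the right side of \eqref{eq:limit} at $B^\infty$. Thus $B^\infty$ maximizes that expression. Its unique maximizer is $T_\eta\phi$, which is $1$-Lipschitz and optimal on each line.
\end{proof}

\subsection{Concavity of $h$}

Under either hypothesis, $u=T_\eta0$ is convex. Comparison with the zero function shows that $u\to0$ in $L^2(f)$ as $\eta\to0$, and hence uniformly. By convexity, $|u'|<1$ on any given compact subinterval of $(0,b)$ once $\eta$ is small. By \eqref{eq:kkt}, $Z=0$ and $u=-\eta h$ there. So $h$ is concave.

\subsection{Condition (R2), with a reference menu}

Let $\rho(y)=\inf_{s\ge y}R^+(s)$ for $0<y<b$. This is finite and continuous, since $R^+$ is continuous and $R^+(s)\ge-\E[h(t)\mid t>s]\ge-\sup h$. Take $\phi(t,y)=(t-y)_+$ and $u=T_\eta\phi$. We claim that
\begin{equation}\label{eq:rho}
\rho(y)=\lim_{\eta\to0}\frac{u(b,y)-b+y}{\eta}.
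\end{equation}

Fix $y$. As $\eta\to0$, the function $u(\cdot,y)$ converges uniformly to $\phi(\cdot,y)$, which is constant on $[0,y]$. So the breakpoints of Lemma~\ref{lem:shape} satisfy $s^-\to0$ and $\liminf s^+\ge y$. Since $u(t,y)-t$ is nonincreasing in $t$, \eqref{eq:AZ} gives
\[
A^+(s)-s\ge u(b,y)-b\qquad(s>s^-),
\]
with equality in the limit $s\uparrow s^+$. On the other hand, $A^+(s)-s\ge-y+\eta R^+(s)$ for all $s$, with equality when $s\ge y$. For every $\epsilon>0$ and all small $\eta$, it follows that
\[
\eta\rho(y-\epsilon)\le u(b,y)-b+y\le\eta\rho(y).
\]
This proves \eqref{eq:rho}. By Lemma~\ref{lem:realize}, $\rho$ is convex.

Finally, suppose that $(R^+)'(s)>0$, and let $t>s$. If $h'(t)\le0$, then $N(t)\ge0$ by \eqref{eq:Nint}. Otherwise $h'>0$ on $[s,t]$, and $N(t)\ge N(s)>0$ by \eqref{eq:N}. So $R^+$ is nondecreasing on $[s,b)$, and there it equals the convex function $\rho$. Reflection gives the condition on $R^-$. This proves Theorem~\ref{thm:converse}(i).

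\subsection{Convexity of $R^\pm$, without a reference menu}

We may assume $c<b$ and treat $R^+$. Fix $\lambda>0$. Pair $(f,\lambda v)$ with a good that is uniform on $[0,L]$, with belief $0$ and margin $y(1-y/L)/2$. This good is regular, since its functions $h,R^+,R^-$ are all affine. Put $z=y/L$ and $m(z)=\frac32-z$. Integration by parts in $y$ gives
\[
\Pi(u)=\int_0^1J_{m(z)}\bigl(u(\cdot,Lz)\bigr)\,dz,\qquad J_m(w)=\lambda\Psi(w)-m\int_0^bwf\,dt .
\]
Let $j(m)$ be the maximum of $J_m$ over nonnegative $1$-Lipschitz $w$. As $L\to\infty$, the optimal relaxed profit tends to $\int_0^1j(m(z))\,dz$. The upper bound is immediate. For the lower bound, choose maximizers on a fine grid of values of $z$ and interpolate linearly; the result is feasible for large $L$.

By hypothesis there are convex maximizers $u^L$. They are nonnegative and have bounded means, since $\Pi(u^L)\ge0$ and $m\ge\frac12$. By convexity and the Lipschitz bound in $t$, a subsequence of $u^L(t,Lz)$ converges locally uniformly on $[0,b]\times(0,1)$ to a convex function $U$. By Fatou's lemma and continuity, $w=U(\cdot,z)$ maximizes $J_{m(z)}$ for every $z\in(0,1)$.

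Lemma~\ref{lem:compare} gives $w(c)=0$. The contribution of $[c,b]$ to $J_m(w)$ is then
\[
\int_c^bw'\,(\lambda R^+-m)\,G\,dt .
\]
Here $w'$ is nondecreasing with values in $[0,1]$, and every measurable choice of $w'$ with values in $[0,1]$ is feasible. So almost everywhere $w'=1$ where $R^+>m/\lambda$, and $w'=0$ where $R^+<m/\lambda$. The level $m/\lambda$ can be any positive number, so $R^+$ is nondecreasing on $[c,b)$. It starts at zero, and it is unbounded because $v(b)>0$ and $f/G$ is not integrable near $b$.

Let $p$ be the generalized inverse of $R^+$ on $[c,b)$. For all but countably many $z$, we have $U(b,z)=b-p(m(z)/\lambda)$. Since $U(b,\cdot)$ is convex, $p$ has no jumps and is concave on $(\frac1{2\lambda},\frac3{2\lambda})$. These open intervals cover $(0,\infty)$, so $R^+$ is convex on $[c,b)$. Reflection handles $R^-$. The last claim of Theorem~\ref{thm:converse}(ii) is Lemma~\ref{lem:criteria}(ii). \qed

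\section{Truncated means of Beta distributions}\label{app:beta}

Let $f\propto t^{\alpha-1}(1-t)^{\beta-1}$ with $\alpha,\beta\ge1$, and let $e(s)=\E[t\mid t>s]$. We show that $p=e'=f\Gamma/G^2$ is nondecreasing, where $\Gamma(s)=\int_s^1G$. The claim for $\E[t\mid t<s]$ follows by exchanging $\alpha$ and $\beta$. If $\alpha=1$, then $p=\beta/(\beta+1)$. So assume $\alpha>1$, and put $n=\alpha+\beta$ and $p_*=1-1/n$.

Integrating $(t(1-t)f)'=(\alpha-nt)f$ over $[s,1]$, and using $e'=(e-s)f/G$, gives
\[
s(1-s)e'=(ne-\alpha)(e-s).
\]
Differentiating twice yields
\begin{equation}\label{eq:ode}
s(1-s)p''+g(s)p'=2np\,(p-p_*)
\end{equation}
for a smooth function $g$ on $(0,1)$. We have $p>0$ and $p(0+)=0$. Expanding $f$, $G$ and $\Gamma$ at $s=1$ shows that $p$ is analytic there, with
\[
p(s)=\frac\beta{\beta+1}\Bigl(1-\frac{2(\alpha-1)}{(\beta+1)(\beta+2)}(1-s)+O\bigl((1-s)^2\bigr)\Bigr).
\]
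In particular $p(1)<p_*$ and $p'(1)>0$.

If $p$ reached $p_*$, it would have an interior maximum of at least $p_*$. By \eqref{eq:ode} that maximum would equal $p_*$, and uniqueness for the differential equation would give $p\equiv p_*$, which is false. So $0<p<p_*$, and \eqref{eq:ode} shows that $p$ has no interior local minimum. Since $p'(1)>0$, the derivative $p'$ is nowhere negative. \qed

\end{document}
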